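# Newton's Law and Kink Clusters in Models with Power-Tower and Power Law Tails

Claude

*Autonomous unpublished manuscript*

**Abstract:** We derive from the field equation the motion of any number $N$ of widely separated kinks with power-tower or power law tails. For the logarithmic potentials of Khare and Saxena, the force across a power-tower tail is an explicit multiple of $R^{-2-2/m}(\ln R)^{-2(n+1)/m}$, which disproves their conjectured exponents. For all $N$ and $m$ we construct kink clusters, i.e. solutions which split into $N$ kinks with the least possible energy, in a class of models which includes the whole $ette$ family. These clusters expand self-similarly. For $m\le2$ we show that every cluster expands in this way.

## 1 Introduction

The slow motion of kinks with exponential tails is well understood. For even double wells with nondegenerate minima, Jendrej, Kowalczyk and Lawrie [1] classified the kink-antikink pairs of minimal energy. Jendrej and Lawrie [2] then constructed such clusters with any number of kinks and determined the asymptotics of all of them.

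Less is known for long tails. The two-body force for power law tails was obtained from an accelerating-kink ansatz and tested numerically [3, 4], but that calculation is not rigorous [5]. Bethuel and Smets [6] proved an $N$-body law for the gradient flow with wells of integer order. There dissipation damps the fluctuations between the kinks. In the wave equation nothing does, and their pressure can be of the same order as the force.

Khare and Saxena [7] introduced the potentials
$$V(\phi)=\tfrac12|\phi|^{2m+2}\,\big|\ln|\phi|\big|^{2n+2},\tag{1}$$
whose kinks have power-tower tails. They left the force open. They conjectured a tail exponent $1/m+\epsilon_{m,n}$ and a force $R^{-2(1+1/m+\epsilon_{m,n})}$ with $\epsilon_{m,n}>0$ (see also [8]).

Here we settle this question as the two-body case of an $N$-body law. We then carry the existence and asymptotics of clusters [2] over to long tails, where to our knowledge neither was known even for polynomial potentials. The main tool is an exact relation between the pressure and the energy of the radiation between two kinks.

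Section 2 describes the models and proves energy estimates for chains of kinks. Section 3 derives the force law (Theorem 1), and Section 4 treats clusters (Theorem 2). Section 5 contains a summary and open problems.

## 2 Models With Power-Tower Tails

We study
$$\phi_{tt}-\phi_{xx}+V'(\phi)=0,\tag{2}$$
where $V\ge0$ is $C^2$ with isolated zeros, the vacua. We assume that $W=\sqrt{2V}$ is strictly monotone on each side of each vacuum, close to it. Finite-energy solutions are global and depend continuously on $H^1\times L^2$ changes of the data. They obey
$$e_t+p_x=0,\qquad p_t+\Pi_x=0,\tag{3}$$
where $e=\frac12\phi_t^2+\frac12\phi_x^2+V$, $p=-\phi_t\phi_x$ and $\Pi=e-2V$. We use these standard facts, and the elementary properties of regularly varying functions [9], freely.

Fix $m>0$ and a positive $C^1$ function $W_0$ with $sW_0'(s)/W_0(s)\to m+1$ as $s\downarrow0$. Call a vacuum $v$ *massless* if
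$$W(v+s)\sim W_0(|s|),\qquad sV'(v+s)/V(v+s)\to2m+2\qquad(s\to0).$$
Call it *massive* if $V$ is $C^3$ near $v$ and $V''(v)=\mu^2>0$. For large $R$ define $\lambda(R)$ and $\Theta(R)$ by
$$W_0(\lambda)=\lambda/R,\qquad \Theta(R)=\lambda(R)^2/R,$$
and set
$$\alpha=1+\frac2m,\qquad \theta=1+\frac2{3m},\qquad \kappa=\frac2{\alpha+2}=\frac{2m}{3m+2}.$$
Then $\lambda$ and $\Theta$ are decreasing and regularly varying, with indices $-1/m$ and $-\alpha$.

By l'Hôpital's rule, $\int_z ds/W_0\sim z/(mW_0(z))$ as $z\downarrow 0$. Hence a kink $H$ approaches a massless vacuum, at distance $d$ from its centre, as
$$|H-v|\sim m^{-1/m}\lambda(d).\tag{4}$$

**Case I: Tails of the form $ette$**

This is Eq. (1) with $n=0$. As in [7], the letters $e,p,t$ stand for exponential, power law and power-tower tails. The vacua $\pm1$ are massive, and $0$ is massless with $W_0=s^{m+1}|\ln s|$. The kink mass is $(m+2)^{-2}$.

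**Case II: Tails of the form $pttp$**

This is Eq. (1) with $n\ge1$. We take $W_0=s^{m+1}|\ln s|^{n+1}$ for a pair facing each other across $0$, and $W_0=s^{n+1}$ for a pair across $\pm1$.

**Case III: Tails of the form $tttt$**

Such a family was asked for in [7]. It is obtained by replacing $\phi$ with $\pi^{-1}\sin\pi\phi$ on the right of Eq. (1). Every integer is then a massless vacuum with $W_0=s^{m+1}|\ln s|^{n+1}$.

At every power-tower vacuum we have $\lambda^m|\ln\lambda|^{n+1}=1/R$. Thus $|\ln\lambda|\sim m^{-1}\ln R$, and
$$\lambda(R)\sim R^{-1/m}\,(m/\ln R)^{(n+1)/m}.\tag{5}$$
By Eq. (4), all the exponents $\epsilon_{m,n}$ vanish.

### 2.1 Chains of Kinks

Let $v_0,\dots,v_N$ be vacua, with $N\ge2$ and each a neighbour of the preceding one. Let $H_k$ be the static kink from $v_{k-1}$ to $v_k$, with $H_k(0)$ halfway between them and with mass $M_k$. Gap $k$ lies between kinks $k$ and $k+1$, at the vacuum $v_k$. It is a kink-antikink (KA) gap if $v_{k+1}=v_{k-1}$, and a kink-kink (KK) gap otherwise.

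Throughout we assume the following.

- Each gap is massless or massive, and at least one is massless.
- Massive gaps are KA, and no two of them are adjacent.

Nothing further is required of $v_0$ and $v_N$. This covers every $ette$ chain with a gap at $0$, every $tttt$ chain and every $pttp$ pair. It also covers the corresponding chains of $\frac12|\phi|^{2m+2}(1-\phi^2)^2$ and $\frac12|1-\phi^2|^{2m+2}$.

An *$N$-kink state* is a finite-energy pair $(\phi,\phi_t)$ with $\phi$ uniformly within a small fixed distance of
$$v_0+\sum_k\,[H_k(x-a_k)-v_{k-1}],\tag{6}$$
where all $R_k=a_{k+1}-a_k$ are large. We fix the centres by
$$\int_{-1}^1[\phi(a_k+x)-H_k(x)]\,dx=0.$$
The $a_k$-derivative of this integral is bounded away from zero. So the centres are well defined and $|\dot a_k|\le C\|\phi_t\|$, where $\|\cdot\|$ is the $L^2$ norm. Cutting the line at the midpoints of the gaps, let $p_k$ be the integral of $p$ over the $k$th piece.

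### 2.2 Stability Analysis

Consider a sequence of $N$-kink states and lengths $\rho\to\infty$. Write $\lambda=\lambda(\rho)$ and $\varepsilon^2=\Theta(\rho)$. Put $\Theta_k=\Theta(R_k)$ for a massless gap and $\Theta_k=e^{-\mu R_k}$ for a massive one. Our basic hypothesis is
$$\mathcal E:=\int e\,dx-\sum M_k\le C\varepsilon^2,\qquad \sum\Theta_k\le C\varepsilon^2.\tag{H}$$

**Lemma 1.** *Under (H) the following hold.*

*(a) $|\mathcal E|\le C\varepsilon^2$, $\|\phi_t\|\le C\varepsilon$, and the uniform distance from $\phi$ to (6) tends to zero.*

*(b) In a massless gap, let $d$ be the distance from an adjacent centre and $\zeta$ the difference between $\phi$ and that kink. On $1\le d\le R_k/3$ we have $|\zeta|\le C\varepsilon\sqrt d$ and $\int\zeta^2/d^2\le C\varepsilon^2$. The energy in the gap farther than $\delta\rho$ from both centres is at most $C_\delta\varepsilon^2$.*

*(c) In a massive gap, $\phi-H_k(x-a_k)-H_{k+1}(x-a_{k+1})+v_k$ is $O(\varepsilon)$ in $H^1$.*

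*Proof.* Let $c_k$ minimize $|\phi-v_k|$ over the middle third of gap $k$, and put $c_0=-\infty$, $c_N=\infty$. Write $H_k'=W_k(H_k)$, where $W_k=\pm W$ between $v_{k-1}$ and $v_k$. Continue $W_k$ with the opposite sign just beyond these vacua. On $(c_{k-1},c_k)$ set
$$w=\phi_x-W_k(\phi),\qquad \zeta=\phi-H_k(x-a_k).$$
Near a vacuum $v$ put $\Omega(\phi)=|\int_v^\phi W|$. The Bogomolny rearrangement gives
$$e=\tfrac12\phi_t^2+\tfrac12w^2+W_k(\phi)\phi_x,\qquad \mathcal E=\tfrac12\|\phi_t\|^2+\tfrac12\|w\|^2-2\sum_k\Omega(\phi(c_k)).\tag{7}$$

The function $\zeta$ vanishes within distance $1$ of $a_k$ and obeys $\zeta_x=W_k(\phi)-W_k(H_k)+w$. Since $W_k$ is Lipschitz, $|\zeta|\le C\int|w|$ on a fixed interval around $a_k$. Outside that interval, the monotonicity of $W$ gives
$$\partial_d|\zeta|\le|w|-|W_k(\phi)-W_k(H_k)|.$$
This has three consequences.

- Dropping the last term, the Cauchy–Schwarz and Hardy inequalities give $|\zeta|\le C\sqrt d\,\|w\|$ and $\int\zeta^2/d^2\le C\|w\|^2$ on $d\ge1$.
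- Where $|\zeta|\ge\beta>0$, the right side is at most $|w|-c_\beta\le w^2/4c_\beta$. So $\sup|\zeta|\to0$ if $\|w\|\to0$.
- In a massive gap the damping term is at least $c|\zeta|$. So $\|\zeta\|_{H^1}\le C\|w\|$ there, on each side of $c_k$.

We claim that for every $\beta>0$, far enough along the sequence,
$$\Omega(\phi(c_k))\le\beta\|w\|^2+C_\beta\Theta_k.\tag{8}$$
Write $z=|\phi(c_k)-v_k|$ and $R=R_k$. In a massive gap, averaging over a length $L$ about the midpoint gives $z\le C_Le^{-\mu R/2}+C\|w\|/\sqrt L$. Since $\Omega\le Cz^2$, this proves (8).

In a massless gap we may assume $z>0$. Let $J$ be the longer of the two parts into which $c_k$ cuts the middle third. On $J$ the function $s=|\phi-v_k|\ge z$ obeys $\partial_ds+W=\pm w$, where we regard $W$ as a function of $s$. Dividing by $W$ and integrating gives
$$|J|\le \frac{Cz+\sqrt{|J|}\,\|w\|}{W(z)},\qquad\text{so}\qquad RW(z)\le Cz+C\sqrt R\,\|w\|.$$
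Fix a large $\Lambda$. If $z\le\Lambda\lambda(R)$, then $\Omega\le zW(z)\le C_\Lambda\Theta(R)$. Otherwise $RW(z)\ge c\Lambda^{m/2}z$. In that case $RW(z)^2\le C\|w\|^2$ and $\Omega\le C\Lambda^{-m/2}\|w\|^2$. This proves (8).

Equations (7) and (8) give $\|\phi_t\|+\|w\|\le C\varepsilon$, and hence (a) and the bounds on $\zeta$. In a massive gap $z$ and $\zeta$ are $O(\varepsilon)$, so both kink tails are $O(\varepsilon)$ at $c_k$. This gives (c).

Finally, in a massless gap $s\le C_\delta\lambda$ on $\delta\rho/2\le d\le\delta\rho$, for small $\delta$. Integrating $\partial_ds+W=\pm w$ gives $\int W\le C_\delta\lambda$ there, so $\Omega\le C_\delta\varepsilon^2$ at some point. Integrating $e$ in (7) between two such points completes (b). ∎

By (a) and continuity, a solution stays an $N$-kink state as long as (H) holds. By (7), the primitive of $e$ approaches that of $\sum H_k'(x-a_k)^2$ uniformly, and the integral of $\phi_x^2$ around kink $k$ tends to $M_k$. Since $\|\phi_t\|\le C\varepsilon$, the integral of $|p|$ over points whose distance from the centres tends to infinity is $o(\varepsilon)$.

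For a solution satisfying (H) on $[t_1,t_2]$ we also have
$$\int_{t_1}^{t_2}(M_k\dot a_k-p_k)\,dt=o\big(1+\varepsilon|t_2-t_1|\big).\tag{9}$$
Indeed, let $\psi'$ be a smooth cutoff equal to $1$ on $[-L,L]$. Then $\int\psi(x-a_k)e\,dx$ is constant up to $o(1)$, and its time derivative is $\int\psi'(x-a_k)(p-\dot a_ke)\,dx$. Let $\rho\to\infty$ and then $L\to\infty$.

## 3 Nature of Multi-Kink Interactions

Near a massless vacuum $v$ we rescale by
$$X=x/\rho,\qquad\tau=\varepsilon t/\rho,\qquad u=(\phi-v)/\lambda.$$
For bounded $u$, Eq. (2) becomes
$$\varepsilon^2u_{\tau\tau}-u_{XX}+V_\infty'(u)=o(1),\qquad V_\infty(u)=\tfrac12|u|^{2m+2}.\tag{10}$$

As in [6], let $S$ be the solution of $S''=V_\infty'(S)$ on $(0,r)$ which blows up at both ends, with the signs of the two kink tails. Its pressure $P_S=\frac12S'^2-V_\infty(S)$ is constant. The quadrature $r=2\int dS/\sqrt{S^{2m+2}+2P_S}$, taken from $\min|S|$ to $\infty$, gives $P_S=\gamma_+r^{-\alpha-1}$ in a KK gap and $P_S=-\gamma_-r^{-\alpha-1}$ in a KA gap. Here
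$$\gamma_+=\frac12\left[\frac{\Gamma(\frac1{2m+2})\Gamma(\frac m{2m+2})}{(m+1)\sqrt\pi}\right]^{\alpha+1},\qquad
\gamma_-=\frac12\left[\frac{\sqrt\pi\,\Gamma(\frac m{2m+2})}{(m+1)\Gamma(\frac{2m+1}{2m+2})}\right]^{\alpha+1}.$$
These are the constants of [3, 4]. Near $X=0$ the same quadrature gives
$$|S|=(mX)^{-1/m}+O(X^{2+1/m}),\tag{11}$$
and this relation may be differentiated. By (4), its first term is the limit of the rescaled kink tail.

For rescaled positions $q_k$ with gaps $r_k=q_{k+1}-q_k$, define
$$T=\tfrac12\sum M_k\dot q_k^2,\qquad U=\sum U_k,\qquad U_k=\frac{\gamma_k}{\alpha}\,r_k^{-\alpha}.$$
Here $\gamma_k$ is $\gamma_+$, $-\gamma_-$ or $0$ for a massless KK gap, a massless KA gap or a massive gap respectively.

**Theorem 1.** *Let $q(\tau)$, $0\le\tau\le\tau_1$, solve $M_k\ddot q_k=-\partial U/\partial q_k$ with all $r_k>0$. Consider solutions of (2) whose data are $N$-kink states such that, as $\rho\to\infty$,*
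$$a_k/\rho\to q_k(0),\qquad p_k/\varepsilon\to M_k\dot q_k(0),\qquad \mathcal E/\varepsilon^2\to T+U.$$
*Then $a_k/\rho\to q_k(\tau)$ and $p_k/\varepsilon\to M_k\dot q_k(\tau)$ uniformly on $[0,\tau_1]$. Such data exist.*

In the original units, the force across a massless gap is therefore $\pm\gamma_\pm\lambda(R)^2/R^2$. For power-tower tails this is
$$F_{KK}\sim\frac{\gamma_+}{R^{2+2/m}}\Big(\frac m{\ln R}\Big)^{2(n+1)/m},\qquad F_{KA}\sim-\frac{\gamma_-}{R^{2+2/m}}\Big(\frac m{\ln R}\Big)^{2(n+1)/m}.\tag{12}$$

### 3.1 Massive Gaps

We first show that a massive gap cannot hold a finite fraction of the interaction energy without collapsing.

**Lemma 2.** *Let (H) hold with one constant for $|t-t_*|\le L/\varepsilon$, where $L\to\infty$. Then $\Theta_k(t_*)=o(\varepsilon^2)$ for every massive gap. The same is true if the interval is cut short at a time $t_f\ge t_*$ at which $p_k/M_k-p_{k+1}/M_{k+1}=o(\varepsilon)$.*

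*Proof.* Suppose that $\Theta_k(t_*)\ge c\varepsilon^2$ along a subsequence. In this proof only, put $\tau=\varepsilon(t-t_*)$ and $u=(\phi-v_k)/\varepsilon$, and measure $x$ from the midpoint of the gap at $t_*$.

Along a further subsequence the displacements of the centres converge locally uniformly. By (H), the limit $r(\tau)$ of $R_k-R_k(t_*)$ is bounded below. The sum of the two rescaled tails tends to $A_1(\tau)e^{-\mu x}+A_2(\tau)e^{\mu x}$, with $A_1A_2>0$ because the gap is KA. Let $\eta$ be $u$ minus this limit.

By Lemma 1, the upper limit of $\int(\varepsilon^2u_\tau^2+\eta_x^2+\eta^2)$ over a bounded interval has a bound independent of the interval. The weak limit of $\eta$ is thus square integrable. It solves $\eta_{xx}=\mu^2\eta$, so it vanishes. Hence the weak limit of $\Pi/\varepsilon^2$ is $-2\mu^2A_1A_2$ plus a measure of finite mass in $x$.

By (3) this limit is independent of $x$, since the local momentum is $o(\varepsilon)$. So it equals $-2\mu^2A_1A_2$. By Lemma 1(b), the momentum flux through an adjacent massless gap, averaged over a length of order $\rho$, is $O(\varepsilon^2/\rho)$. Equations (3) and (9) now give
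$$\ddot r=-2\mu^2A_1A_2\,(M_k^{-1}+M_{k+1}^{-1})<0.$$
A strictly concave function cannot be bounded below on $\mathbb R$. Nor can it be bounded below on a left half-line at whose end its derivative vanishes. ∎

### 3.2 Pressure of the Radiation

Return to $\tau=\varepsilon t/\rho$. Suppose that (H) holds locally uniformly on a $\tau$-interval, and pass to a subsequence. Then $\mathcal E/\varepsilon^2\to h$, and the rescaled displacements converge to Lipschitz functions. The gaps $R_k/\rho$ tend to $r_k(\tau)$, which may be identically infinite and, for a massive gap, may vanish. We call the result a *limit motion* $q$. By (9), $p_k/\varepsilon\to M_k\dot q_k$ weakly. Put
$$Q_k=\sum_{i\le k}M_i\dot q_i,\qquad D=h-T-U.$$
The total momentum $Q_N$ is constant, and we set $P_0=P_N=0$.

**Proposition 3.** *Where $r_k>0$, the momentum $Q_k$ is locally Lipschitz and is the locally uniform limit of $\sum_{i\le k}p_i/\varepsilon$. The pressure $P_k=-\dot Q_k$ vanishes if $r_k=\infty$. For almost every $\tau$ there are numbers $D_k\ge0$ with $\sum D_k\le D$ such that, whenever $0<r_k<\infty$,*
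$$r_kP_k=\alpha U_k+\Delta_k,\qquad -\alpha D_k\le\Delta_k\le\theta D_k.\tag{13}$$
*In a massive gap $\Delta_k\ge0$.*

The strict inequality $\theta<\alpha$ drives Section 4. It says that under expansion, radiation loses energy more slowly than the static interaction does.

*Proof.* Test (3) with a cutoff which falls from $1$ to $0$ inside the gap. The momentum so defined differs from $\sum_{i\le k}p_i$ by $o(\varepsilon)$. Since $|\Pi|\le e$, Lemma 1 bounds its rescaled derivative. If $r_k=\infty$, a cutoff of width comparable to $R_k$ gives $P_k=0$.

Denote weak limits in $(\tau,X)$ by $\langle\cdot\rangle$. Since the cutoff is arbitrary, a finite open gap has
$$\langle\rho\Pi/\varepsilon^2\rangle=P_k(\tau).$$
The relations below hold for almost every $\tau$, as distributions in $X$.

**Case I: Massive gap**

Let $D_k$ be the integral of $\langle\rho e/\varepsilon^2\rangle$ over the open gap. In its interior, $\phi-v_k$ is $O(\varepsilon)$ in $H^1$. Multiply (2) by $\phi-v_k$ times a test function of $(\tau,X)$. Derivatives of the test function cost a factor $1/\rho$, so the rescaled limits of $\phi_t^2$ and $\phi_x^2+2V$ agree. Thus $P_k=\langle\rho\phi_x^2/\varepsilon^2\rangle\ge0$. Also $r_kP_k\le D_k$, because $\Pi\le e$.

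**Case II: Massless gap**

Let $S$ be the static solution on $(q_k,q_{k+1})$, and put
$$\eta=u-S,\qquad f=V_\infty'(u)-V_\infty'(S),\qquad B=V_\infty(u)-V_\infty(S)-V_\infty'(S)\eta.$$
Convexity gives $f\eta\ge B\ge0$. Define
$$K=\int\langle\tfrac12\varepsilon^2u_\tau^2\rangle,\qquad G=\int\langle\tfrac12\eta_X^2\rangle,\qquad D_k=K+G+\int\langle B\rangle.$$
We describe the left end, placed at $X=0$ with $S>0$; the right end is symmetric. By Lemma 1(b) and (11), the limiting values of $\eta$ are bounded up to the end, and
$$\int_0\langle\eta^2\rangle X^{-2}\,dX<\infty.\tag{14}$$

*The energy inequality.* We first prove $\sum D_k\le D$, for both kinds of gap together. Take a small $\delta$ and $\delta'\in[\delta,2\delta]$. From each gap with $4\delta<r_k<\infty$, remove the part farther than $\delta'$ from both ends. Cut every other gap at $c_k$, where $\Omega=o(\varepsilon^2)$ by (8) and Lemma 2.

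By the Bogomolny and Cauchy–Schwarz inequalities, the remaining piece around kink $k$ has energy at least
$$M_k+p_k^2/2M_k-\Omega(\text{left end})-\Omega(\text{right end})-o(\varepsilon^2).$$
In a massive gap, the average of $\Omega$ over $\delta'$ is $o(\varepsilon^2)$. In a massless gap, $\Omega/\varepsilon^2=\omega(u)+o(1)$ with $\omega(u)=|u|^{m+2}/(m+2)$.

Expand the energy of the removed part about $S$. The static part is evaluated with
$$\tfrac12S'^2+V_\infty(S)=\frac{(SS')'}{m+2}+\frac{P_S}\alpha .$$
Since $|S'|-S^{m+1}=O(S^{-m-1})$, its integral minus the two end values of $\omega(S)$ tends to $U_k$ as $\delta\to0$. The part linear in $\eta$ is a boundary term. It combines with $-\omega(u)+\omega(S)$ to give
$$(|S'|-S^{m+1})\eta+O(\eta^2/\delta).$$
After taking weak limits and averaging over $\delta'$, this tends to zero by (14). The remaining terms increase to $D_k$. Weak lower semicontinuity of $p_k^2$ therefore gives $h\ge T+U+\sum D_k$.

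*Equipartition.* Multiply (10) by $\eta$ times a test function. As $S_\tau$ is locally bounded, the limit is
$$\langle f\eta\rangle=\langle\varepsilon^2u_\tau^2\rangle-\langle\eta_X^2\rangle+\tfrac12\langle\eta^2\rangle''.$$
Integrate against a cutoff $\chi_\delta$ which rises from $0$ to $1$ between the distances $\delta$ and $2\delta$ from the ends. By (14) the last term disappears as $\delta\to0$. Hence
$$\int\langle f\eta\rangle=2K-2G.\tag{15}$$
Since $f\eta\ge B$, we get $2K\ge D_k-K$. Thus $D_k/3\le K\le D_k$.

*The pressure.* Write $\bar\eta=\langle\eta\rangle$. By (10), $\bar\eta''=\langle f\rangle$. Expanding $\Pi$ about $S$ gives
$$P_k-P_S=\langle\tfrac12\varepsilon^2u_\tau^2+\tfrac12\eta_X^2-B\rangle+\ell,\qquad \ell=S'\bar\eta'-S''\bar\eta.\tag{16}$$
In particular $\ell$ is integrable. Now $(\bar\eta/S')'=\ell/S'^2$, and $\bar\eta/S'$ vanishes at $X=0$. As $|S'|$ decreases near that end,
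$$|S'\bar\eta|(X)\le\int_0^X|\ell|\to0\qquad(X\to0).$$

The homogeneity of $V_\infty$ gives $Sf-(2m+1)S''\eta=(2m+2)B-f\eta$. Together with $\bar\eta''=\langle f\rangle$, this yields
$$m\ell=(2m+2)\langle B\rangle-\langle f\eta\rangle-(S\bar\eta)''+(m+2)(S'\bar\eta)'.$$
Tested with $\chi_\delta$, the last two terms tend to zero, because $S\le CX|S'|$ and $S'\bar\eta\to0$. Integrating (16) and using (15), we obtain the exact relation
$$r_kP_k=\alpha(U_k+D_k)-\frac4mK.\tag{17}$$
The bounds $D_k/3\le K\le D_k$ now give (13). ∎

### 3.3 Proof of the Force Law

When all gaps are finite and open, $\dot T=\sum\dot r_kP_k$. So (13) gives
$$\dot D=-\sum_k\frac{\dot r_k}{r_k}\,\Delta_k.\tag{18}$$
Stop the solutions of Theorem 1 if some $R_k/\rho$ falls to half the least gap of the Newtonian motion. Until then (H) holds. Any limit motion has $D(0)=0$ and $|\dot D|\le CD$, so $D\equiv0$ and all $\Delta_k$ vanish. The limit is therefore the Newtonian motion, and for large $\rho$ the stopping never occurs. This use of the excess energy follows work on vortices [10].

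To construct the data, use the exact kinks within $\delta\rho$ of the centres in a massless gap. Use $v_k+\lambda S$ beyond $2\delta\rho$, and interpolate with a cutoff in between. By (11) and the expansion above, the gap contributes $\varepsilon^2(U_k+o(1))$ to $\mathcal E$, provided $\delta\to0$ slowly enough. In a massive gap, switch between the two kinks over a unit length at the midpoint. Finally take $\phi_t=-\varepsilon\sum\dot q_kH_k'(x-a_k)$. Then
$$p_k=\varepsilon(M_k\dot q_k+o(1)),\qquad\mathcal E=\varepsilon^2(T+U+o(1))+O\Big(\sum_{\rm massive}\Theta_k\Big).\tag{19}$$
These data have exactly the prescribed centres and depend continuously on them. The errors are uniform when the massless $r_k$ range over a compact subset of $(0,\infty)$. ∎

## 4 Kink Clusters

In the spirit of [2], a *cluster* is a solution which is an $N$-kink state for all large $t$, with all $R_k\to\infty$ and $\mathcal E=0$.

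Define $\rho(t)$ and $\varepsilon(t)$ by
$$\varepsilon(t)^2=\Theta(\rho(t)),\qquad \varepsilon(t)=\rho(t)/t.$$
Then $\rho$ is regularly varying with index $\kappa$. For power-tower tails, Eq. (5) gives
$$\rho(t)\sim t^{2m/(3m+2)}\Big(\frac{3m+2}{2\ln t}\Big)^{2(n+1)/(3m+2)}.$$

If all gaps are KA, let $y$ be the unique minimizer of the strictly convex function
$$\frac{\kappa(1-\kappa)}2\sum M_ky_k^2+\frac{\gamma_-}\alpha\sum_{\rm massless}\sigma_k^{-\alpha},\qquad\sigma_k=y_{k+1}-y_k,$$
subject to $\sigma_k>0$ for massless gaps and $\sigma_k=0$ for massive ones.

**Theorem 2.** *(a) For every $m>0$ and every chain whose gaps are all KA, there is a cluster with*
$$a_k(t)/\rho(t)\to y_k,\qquad k=1,\dots,N.\tag{20}$$
*(b) If $m\le2$, or if $N=2$, every cluster has only KA gaps and satisfies (20).*

As an illustration, take the $ette$ model with $m=1$, for which $\gamma_-\approx23.6$, and the chain $1,0,1,0,1$. In every cluster the two middle kinks stay together on the scale $\rho(t)$, while
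$$R_1\sim R_3\sim\Big(\frac{75\gamma_-}2\Big)^{1/5}\Big(\frac{5t}{2\ln t}\Big)^{2/5}.$$

### 4.1 The Self-Similar Motion

The massless gaps divide the chain into blocks of one or two kinks. The Euler–Lagrange equation for $y$ says that $q^*=\tau^\kappa y$ solves Newton's equations for the blocks. Its centre of mass and its energy are zero. Below we write $|q|^2=\sum M_kq_k^2$.

**Lemma 4.** *Let all gaps be KA. Let $q$ be a limit motion between $\tau_-\ge0$ and $\tau_+\le\infty$, with centre of mass zero and with $q-q^*\to0$ at $\tau_-$. If $\tau_+<\infty$, assume that $Q_k=Q_k^*$ at $\tau_+$ for every open gap. If $\tau_+=\infty$, assume that $q=O(\tau^\kappa)$.*

*(i) If $P_k<0$ in all massless gaps, then $r_k\equiv0$ in all massive gaps.*

*(ii) If $D=0$ almost everywhere, then $q=q^*$.*

*Proof.* Where a massive gap is open,
$$\ddot r_k=\frac{P_k-P_{k-1}}{M_k}+\frac{P_k-P_{k+1}}{M_{k+1}}>0.$$
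Having started from zero, $r_k$ would grow with increasing slope up to $\tau_+$. This contradicts the condition there, which proves (i).

If $D=0$, then (i) applies and the blocks obey Newton's equations. For $z=q-q^*$,
$$\sum M_kz_k\ddot z_k=\sum_{\rm massless}(r_k-r_k^*)(P_k-P_k^*)\ge0,$$
because $-\gamma_-r^{-\alpha-1}$ is increasing. Hence $|z|$ is convex. It vanishes at $\tau_-$, and it has zero slope or sublinear growth at $\tau_+$. So $z=0$. ∎

### 4.2 Existence of Clusters

As in [2], we obtain the cluster as a limit of solutions selected by a topological argument. Fix a small $\delta>0$. Let $\mathcal B(t)$ be the open set of gap vectors with
$$|R_k-\sigma_k\rho(t)|<\delta\rho(t)\ \text{ for all }k,\qquad \Theta_k<\varepsilon(t)^2\ \text{ for massive }k.$$
For large $t$ it contains the vector $\hat R_k(t)=\sigma_k\rho(t)+\sqrt{\rho(t)}$. At a time $t_f$ take the data (19), with $\rho=\rho(t_f)$, velocities $\dot q=\kappa y$ and gaps $R^f\in\overline{\mathcal B(t_f)}$. Solve backwards.

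**Claim.** *There is a $t_0$ with the following property. Let $t_0\le t_i\le t_f$, and let the solution be an $N$-kink state with $R(t)\in\overline{\mathcal B(t)}$ on $[t_i,t_f]$. If $R(t_i)=\hat R(t_i)$, then $R(t)\in\mathcal B(t)$ on $[t_i,t_f]$.*

*Proof.* Suppose not, along a sequence with $t_i\to\infty$. Hypothesis (H) holds at each time $t$ with $\varepsilon=\varepsilon(t)$.

If a massive gap had $\Theta_k(t)\ge c\,\varepsilon(t)^2$, its length would be $O(\ln t)$. Since $R_k(t_i)=\sqrt{\rho(t_i)}$ and speeds are $O(\varepsilon)$, we would have $\varepsilon(t)(t-t_i)\to\infty$, and Lemma 2 would give a contradiction. So $\Theta_k=o(\varepsilon^2)$ uniformly on $[t_i,t_f]$ for massive gaps.

Hence $|R_k-\sigma_k\rho|=\delta\rho$ for some $k$ at some time $t_*$. Rescale with $\rho(t_*)$, so that $\tau=t/t_*$, and let $\tau_-$ and $\tau_+$ be the limits of $t_i/t_*$ and $t_f/t_*$. The speed bound forces $\tau_-<1$. After a translation, the limit motion satisfies the general hypotheses of Lemma 4, and $|q-q^*|\le C\delta\tau^\kappa$. By (19), $|h|\le C\delta\tau_+^{-\alpha\kappa}$. Constants here are independent of $\delta$. We show that $q=q^*$, which contradicts the choice of $t_*$.

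First, $D\le h-U\le C\tau^{-\alpha\kappa}$. For a massless gap, $Z_k=\sum_{i\le k}M_i(q_i-q_i^*)$ therefore satisfies
$$|Z_k|\le C\delta\tau^\kappa,\qquad|\ddot Z_k|\le C\tau^{\kappa-2}.$$
Taylor's formula over a step $\sqrt\delta\,\tau$ gives $|\dot Z_k|\le C\sqrt\delta\,\tau^{\kappa-1}$. If the step would pass $\tau_+$, we use $\dot Z_k(\tau_+)=0$ instead.

The block velocities are thus close to those of $q^*$. As $T$ is at least the kinetic energy of the blocks, $D\le C\sqrt\delta\,\tau^{-\alpha\kappa}$. For small $\delta$, (13) gives $P_k<0$ in the massless gaps. By Lemma 4(i) the massive gaps are closed.

Equation (18) now holds for the blocks, with $\dot r_k/r_k=(\kappa+O(\sqrt\delta))/\tau>0$. Therefore
$$\dot D\ge-\nu D/\tau,\qquad \nu=\theta\kappa+C\sqrt\delta<\alpha\kappa.$$
So $\tau^\nu D$ is nonnegative and nondecreasing. It vanishes at a finite $\tau_+$ by (19), and it tends to zero if $\tau_+=\infty$. Hence $D=0$, and Lemma 4(ii) gives $q=q^*$. ∎

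Enlarge $t_0$ so that Lemma 1(a) keeps the solutions strictly inside the set of $N$-kink states, and fix $t_f$. Consider the pairs $(t_i,R^f)$ for which the solution is an $N$-kink state with $R(t)\in\mathcal B(t)$ on $[t_i,t_f]$. They form a bounded, relatively open subset of $[t_0,t_f]\times\mathbb R^{N-1}$.

By the Claim, the zeros of $R(t_i)-\hat R(t_i)$ form a compact subset of it. The Brouwer degree of this map in $R^f$ is therefore independent of $t_i$. At $t_i=t_f$ the map is a translation and has degree one. So there is a zero with $t_i=t_0$.

Translate these solutions so that $a_1(t_0)=0$, and let $t_f\to\infty$. They are bounded and have bounded energy, so a subsequence converges locally uniformly to a finite-energy solution. The centres converge too. The limit is an $N$-kink state with $R(t)\in\overline{\mathcal B(t)}$ for all $t\ge t_0$.

Lower semicontinuity gives $\mathcal E\le0$, and Lemma 1(a) then gives $\mathcal E=0$. The limit is thus a cluster. The argument of the Claim, with $\tau_-=0$ and $\tau_+=\infty$, shows that all its limit motions equal $q^*$. This proves Theorem 2(a). ∎

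### 4.3 Asymptotics of All Clusters

Now take any cluster, with $\alpha\ge2$ or $N=2$. All its limit motions have $h=0$.

Group the kinks that are joined by finite gaps. The centre of mass of each group moves uniformly. Let $I$ be the sum of the moments of inertia of the groups about these centres. Then $\frac12\dot I=-\sum r_kQ_k$, where the sum is over finite gaps and $Q_k$ is computed within the group, in its rest frame.

Each product $r_kQ_k$ has a locally bounded derivative where $r_k>0$, and it vanishes continuously elsewhere. So it is locally Lipschitz. Both its derivative and $\dot r_k$ vanish almost everywhere on $\{r_k=0\}$. By (13) and $U=-T-D$,
$$\tfrac12\ddot I\le2T+\alpha U+\theta D=(2-\alpha)T-(\alpha-\theta)D.\tag{21}$$

**Step 1: No limit motion on all of $\mathbb R$ has bounded velocities and a finite massless gap.**

If $\alpha\ge2$, then $I$ is concave and nonnegative, hence constant. By (21), $D=0$. The finite massless gap is bounded, so its pressure has a fixed sign and is bounded away from zero. Then $Q_k$ is unbounded, a contradiction.

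If $N=2$, then $U<0$ and $D\le-U$. So $r_1P_1\le(\alpha-\theta)U<0$. This makes $r_1$ positive and strictly concave on $\mathbb R$, which is impossible.

**Step 2: $\sum\Theta_k(t)\le C\varepsilon(t)^2$.**

We use the doubling argument of [11]. Define $\mathcal T(t)$ by $\varepsilon(\mathcal T(t))^2=\sum\Theta_k(t)$. It suffices to show that $\mathcal T(t)\ge ct$. Suppose instead that $\mathcal T(t_j)/t_j\to0$ with $t_j\to\infty$.

Let $s_j$ maximize $(t_j/2-|s-t_j|)/\mathcal T(s)$ over $|s-t_j|\le t_j/2$. Let $L_j\to\infty$ be the maximum. Then
$$\mathcal T(s)\ge\tfrac12\mathcal T(s_j)\qquad\text{for }|s-s_j|\le\tfrac12L_j\mathcal T(s_j).$$
On these intervals (H) holds with $\rho=\rho(\mathcal T(s_j))$ and one constant. We obtain a limit motion on $\mathbb R$ with bounded velocities. At $s_j$ we have $\sum\Theta_k=\varepsilon^2$, and by Lemma 2 the massive gaps contribute only $o(\varepsilon^2)$. So some massless gap is finite in the limit, contradicting Step 1.

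**Step 3: The limit is self-similar.**

By Step 2 and Lemma 1, $|\dot a_k|\le C\rho(t)/t$, and hence $|a_k|\le C\rho(t)$. Let $\mathcal K$ be the set of subsequential limits of $a(t\tau)/\rho(t)$ as $t\to\infty$. It is compact under locally uniform convergence on $(0,\infty)$. It is also invariant under $q(\tau)\mapsto s^{-\kappa}q(s\tau)$. Its elements are limit motions with
$$|q|\le C\tau^\kappa,\qquad|\dot q|\le C\tau^{\kappa-1},\qquad r_k\ge c\tau^\kappa\ \text{ in massless gaps}.$$
In particular their total momentum and centre of mass vanish.

Suppose first that $q\in\mathcal K$ has $D=0$. In a KK gap, $Q_k$ would decrease to zero and so be positive. Then $\sum_{i\le k}M_iq_i$ would increase from zero. But this sum is negative, since the centre of mass is zero and $r_k>0$. So all gaps are KA, and Lemma 4(ii) gives $q=q^*$.

For a general $q\in\mathcal K$, consider the scale-invariant radial velocity familiar from celestial mechanics [12],
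$$Y=|q|^{\alpha/2}\,\frac{d|q|}{d\tau}.$$
By (21),
$$\dot Y\le|q|^{\alpha/2-1}\Big[(2-\alpha)\Big(T-\tfrac12\big(\tfrac{d|q|}{d\tau}\big)^2\Big)-(\alpha-\theta)D\Big]\le-(\alpha-\theta)|q|^{\alpha/2-1}D.$$
The last step holds because $T\ge\frac12(d|q|/d\tau)^2$, with equality when $N=2$.

Thus $Y$ is bounded and monotone, and it has limits at $0$ and at $\infty$. Rescaling $q$ towards either end gives an element of $\mathcal K$ on which $Y$ is constant and equal to that limit. This element has $D=0$, so it is $q^*$.

The two limits of $Y$ therefore agree, and $Y$ is constant on $q$ itself. Hence $D=0$ and $q=q^*$. So $\mathcal K=\{q^*\}$, which proves Theorem 2(b). ∎

## 5 Summary

We have derived Newton's law for chains of kinks with power-tower or power law tails, constructed clusters with any number of kinks, and found the asymptotics of all clusters for $m\le2$. All three results rest on Eq. (17).

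For the potentials (1), the logarithm leaves the exponents of the tail and of the force unchanged. With $m=1$ and $n=0,1$, the forces fall off as $R^{-4}(\ln R)^{-2}$ and $R^{-4}(\ln R)^{-4}$. These replace the estimates $R^{-9/2}$ and $R^{-5}$ of [7].

The fitted exponents there reflect slow convergence. The curve $\phi^m|\ln\phi|^{n+1}=1/(m|x|)$ has local exponent $[m-(n+1)/|\ln\phi|]^{-1}$. For $m=1$ and $n=0$, this is still $1.25$ at $\phi=e^{-5}$.

The following questions are not settled here.

1. For $m>2$ and $N\ge3$ we have constructed clusters, but we have not shown that all clusters obey (20). The kinetic term in (21) then has the wrong sign.

2. In an $ette$ cluster we know only that the massive gaps diverge and are $o(\rho(t))$. A balance of forces suggests that they grow like $\ln t$.

3. Chains of three or more $pttp$ kinks contain massless gaps of two different types, and lie outside our assumptions.

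4. For exponential tails the clusters form an $N$-dimensional manifold [2]. Is the same true for long tails?
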